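\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\setenumerate{label=(\alph*)}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\ol}{\overline}

\title{Gieseker's Conjecture for Dominant Morphisms:\\ Rank Two and Finite Local Monodromy}
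\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Esnault and Kindler predicts that a morphism of smooth varieties in characteristic $p>0$ which is an isomorphism on tame fundamental groups identifies the regular singular stratified bundles on source and target. For every dominant morphism we prove this for all bundles of rank at most two and, in arbitrary rank, for all bundles with finite local monodromy. We assume neither properness nor resolution of singularities. The whole conjecture follows for dominant morphisms whose source has a projective compactification with boundary of codimension at least two, or with smooth ample boundary in dimension at least two.

Irrational exponents are handled by a factorization theorem. It applies in rank two, and in any rank to exponents in general position, and says that the bundle is virtually a sum of twists of bundles coming from a curve.
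\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14F10, 14F35, 14G17

\noindent Keywords and Phrases: Tame fundamental group, stratified bundles, regular singularities, exponents, Frobenius

\section{Introduction and statement of the results}

Let $k$ be an algebraically closed field. A \emph{smooth variety} is a smooth, connected, separated $k$-scheme of finite type. We omit base points.

For $k=\mathbb{C}$, regular singular connections on a smooth variety are representations of a finitely generated group. The theorem of Malcev and Grothendieck \cite{Gro} therefore shows that a morphism inducing an isomorphism of \'etale fundamental groups induces an equivalence on regular singular connections.

Suppose from now on that $k$ has characteristic $p>0$. The place of connections is taken by stratified bundles, that is, $\cO_X$-coherent $\mathscr{D}_{X/k}$-modules. We write $\Strat^{\rs}(X)$ for the category of regular singular ones \cite{Gie,KinT}, and $\Pi^{\tame}_X$ for the tame fundamental group \cite{KS}. No finitely generated discrete group is available, but the conclusion is expected to survive.

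\begin{Conjecture}[Kindler \cite{KinE}, see also Esnault \cite{Esn}]\label{conj}
If a morphism $f\colon Y\to X$ of smooth varieties induces an isomorphism $\Pi_Y^{\tame}\to\Pi_X^{\tame}$, then $f^*\colon\Strat^{\rs}(X)\to\Strat^{\rs}(Y)$ is an equivalence.
\end{Conjecture}

When $Y$ is projective and $X$ is a point, this is Gieseker's conjecture, proved by Esnault and Mehta \cite{EM}. For surjective morphisms of projective varieties it is due to Biswas, Kumar and Parameswaran \cite{BKP} (the finite case), Sun and Zhang \cite{SZ}, and Langer \cite{LanR}. Less has been published on open varieties. Kindler \cite{KinE} treats affine spaces, universal homeomorphisms and, under additional hypotheses, rank one and abelian monodromy. Esnault and Srinivas \cite{ES} treat simply connected varieties over $\ol{\F}_p$ with a boundary of codimension at least two.

A regular singular bundle of rank $r$ has $r$ exponents in $\Z_p/\Z$ along each boundary divisor. We consider their images in $\Q_p/\Q$. To have enough boundary divisors we pass to a Galois alteration with a normal crossings compactification (Section~\ref{sec:lattices}). If $Y$ already has such a projective compactification, it may be used instead.

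\begin{Definition}\label{def}
An object of $\Strat^{\rs}(Y)$ has \emph{finite local monodromy} if on some Galois alteration all its exponents are rational. It is \emph{unmixed} if on some Galois alteration the following holds along each boundary component: the $r$ exponents are either all congruent or pairwise incongruent modulo $\Q$.
\end{Definition}

Bundles with finite local monodromy are unmixed, and so is every bundle of rank at most two. Our main result is the following.

\begin{Theorem}[see Theorem \ref{thm:main}]\label{intro:main}
Let $f\colon Y\to X$ be a dominant morphism of smooth varieties which induces an isomorphism $\Pi^{\tame}_Y\to\Pi^{\tame}_X$. Then $f^*\colon\Strat^{\rs}(X)\to\Strat^{\rs}(Y)$ is fully faithful. Its essential image is closed under subquotients and contains all unmixed bundles. In particular, $f^*$ is an equivalence
\begin{enumerate}
\item on regular singular bundles of rank at most two, and
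\item on regular singular bundles of any rank with finite local monodromy.
\end{enumerate}
\end{Theorem}

The morphism may be an open immersion, have non-proper fibres, or be wildly ramified. On many varieties (b) accounts for all bundles.

\begin{Corollary}[see Corollary \ref{cor:small}]
Conjecture \ref{conj} holds for all dominant $f\colon Y\to X$ if $Y$ is the complement of a closed subset of codimension at least two in a normal projective variety. It also holds if $Y$ is the complement of a smooth divisor in a smooth projective variety and no component of the divisor has numerically trivial normal bundle.
\end{Corollary}

The proofs in the projective case approximate a stratified bundle by Frobenius periodic bundles. The exponents of such an approximation depend only on a finite block of the $p$-adic digits of the given exponents. An irrational exponent with sparse digits may thus be invisible to it. We get around this by showing that irrational exponents have a geometric origin.

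\begin{Theorem}[see Theorem \ref{thm:factor}]\label{intro:factor}
Let $E\in\Strat^{\rs}(Y)$ be unmixed, and suppose that $\cEnd\,E$ does not have finite local monodromy. On a finite tame covering of $Y$, either $E$ is a direct sum of line bundles, or
\[E\cong\bigoplus_jL_j\otimes\phi^*W_j,\]
where the $L_j$ are stratified line bundles, $\phi$ is a dominant morphism to a smooth affine curve, and the $W_j$ are regular singular bundles on that curve.
\end{Theorem}

Over $\mathbb{C}$ the rank two case is a theorem of Loray, Pereira and Touzet \cite{LPT}, which complements \cite{CS}. From \cite{LPT} we borrow the plan of finding three disjoint divisors on a finite covering and deducing a fibration, as in \cite{Tot}; see \cite{BPS} for arbitrary characteristic. The coverings come from Malcev's theorem in \cite{LPT}. Here they come from Hrushovski's theorem, whose use in this subject was introduced in \cite{EM}.

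We do not prove Conjecture \ref{conj} in general. Our arguments do not cover non-dominant morphisms, nor bundles of rank at least three which are not unmixed.

Section \ref{sec:gen} contains the general tools. Sections \ref{sec:flm}, \ref{sec:line} and \ref{sec:curves} prove descent for finite local monodromy, for line bundles and for pull-backs from curves. Section \ref{sec:irr} proves Theorem \ref{intro:factor} and combines the three cases.

\section{Generalities on stratified bundles}\label{sec:gen}

Let $F$ be the absolute Frobenius. By a theorem of Katz \cite[Thm.~1.3]{Gie}, a stratified bundle is a sequence $E=(E_n)_{n\ge0}$ of vector bundles with isomorphisms $E_n\cong F^*E_{n+1}$. Inside $E_0$, the sheaf $E_n$ is the kernel of the differential operators of order $<p^n$ without constant term. On singular schemes we take such sequences as the definition. We write $\Mon(E)$ for the monodromy group.

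\begin{Proposition}\label{facts}
For smooth varieties the following holds.
\begin{enumerate}
\item $\Strat^{\rs}(X)$ is a Tannakian subcategory, closed under subquotients and containing all line bundles. Monodromy groups are smooth. The objects with finite monodromy correspond to the continuous representations of $\Pi_X^{\tame}$ \cite{Gie,dS,KinT}. Pull-back preserves regular singularity \cite{KinP}.
\item Restriction to a dense open subset is fully faithful and preserves monodromy groups. It is an equivalence if the complement has codimension at least two \cite[Lemma 2.5]{KinT}.
\item Universal homeomorphisms induce equivalences on stratified bundles, and these respect regular singularity along divisors \cite[\S6]{KinE}.
\item A regular singular bundle extends across a divisor along which its exponents vanish \cite[Cor.~5.4]{KinT}.
\end{enumerate}
\end{Proposition}

Let $v$ be a divisorial valuation of $k(X)$. A stratified bundle on a dense open subset is \emph{unramified} (resp.\ \emph{regular singular}) \emph{at $v$} if it has an $\cO_v$-lattice stable under all (resp.\ all logarithmic) differential operators. A lattice of the first kind is unique by (b). Both properties may be tested after a purely inseparable extension, by (c). They may also be tested after an unramified (resp.\ tame) extension: intersect the lattice with the generic fibre.

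\begin{Lemma}\label{surj}
Let $f\colon Y\to X$ be dominant and surjective on tame fundamental groups. Then $\Mon(f^*E)=\Mon(E)$ for all $E\in\Strat^{\rs}(X)$. Hence $f^*$ is fully faithful and its essential image is closed under subquotients.
\end{Lemma}

\begin{proof}
By Chevalley's theorem, $\Mon(f^*E)$ is the stabilizer in $\Mon(E)$ of a line. This line corresponds to a subobject $L\subset f^*W$ with $W\in\langle E\rangle_\otimes$. In a basis of $W_n\otimes k(X)$, the generic fibre of $L_0$ has coordinates in $k(Y)^{p^n}$. So it is rational over $\bigcap_nk(X)k(Y)^{p^n}$, which is the separable algebraic closure of $k(X)$ in $k(Y)$. The same applies to each $L_n$. Thus $L$ is already defined on a finite \'etale covering of an open subset of $X$, and $\Mon(f^*E)$ contains $\Mon(E)^0$. It maps onto the component group by Proposition \ref{facts}(a).
\end{proof}

\emph{In the rest of the article, $f\colon Y\to X$ denotes a dominant morphism of smooth varieties which induces an isomorphism of tame fundamental groups.} We say that $E\in\Strat^{\rs}(Y)$ \emph{descends} if it lies in the essential image of $\Strat^{\rs}(X)$.

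A connected finite tame covering $g\colon Y_1\to Y$ is the pull-back of such a covering $h\colon X_1\to X$, and $f_1\colon Y_1\to X_1$ satisfies the same hypothesis as $f$.

\begin{Lemma}\label{cover}
If $g^*E$ descends to $X_1$, then $E$ descends to $X$.
\end{Lemma}

\begin{proof}
Write $g^*E=f_1^*M$. Then $E\subset g_*g^*E=f^*h_*M$, and $h_*M$ is regular singular because $h$ is tame. Apply Lemma \ref{surj}.
\end{proof}

\subsection{Lattices and exponents}\label{sec:lattices}

A \emph{good pair} $(Y,\ol Y)$ consists of a smooth projective variety $\ol Y$ and the complement $Y$ of a strict normal crossings divisor $D=\sum D_i$. A \emph{Galois alteration} of $X$ is a good pair $(X',\ol X')$ with a faithful action of a finite group $G$, and an invariant dominant morphism $X'\to X$ such that $k(X')^G/k(X)$ is finite and purely inseparable. Galois alterations exist, and $\ol X'$ can be made to dominate any given proper model of a finite extension of $k(X)$ \cite[Thm.~7.3]{dJ}.

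A \emph{good covering} of a good pair is a good pair $(Y',\ol Y')$ with a finite surjection $\ol Y'\to\ol Y$ taking $Y'$ into $Y$. For $m$ prime to $p$ there is one whose ramification indices along $D$ are divisible by $m$, by Kawamata's construction \cite[3.19]{EV}. By Abhyankar's lemma, every tame covering of $Y$ is dominated by a good covering. Likewise, by Proposition \ref{facts}(d), a regular singular bundle has finite local monodromy if and only if it extends over the boundary of some Galois alteration.

Let $(Y,\ol Y)$ be a good pair of dimension $d$, let $H$ be ample, and let $E\in\Strat^{\rs}(Y)$. At a closed point choose coordinates with $D=\{x_1\cdots x_s=0\}$. Over the completed local ring with $x_1\cdots x_s$ inverted, $E$ has a basis $e_1,\dots,e_r$ such that differential operators act on $e_j$ as on a monomial $x^{\alpha_j}$, with $\alpha_j\in\Z_p^s$ \cite[Thm.~3.3]{Gie}.

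Choose, for each $D_i$, one lift to $\Z_p$ of each exponent class along $D_i$. There is a unique locally free logarithmic extension of $E$ with these exponents; see \cite[\S5]{KinT}. It is obtained by shearing at the generic points of $D$ and taking the reflexive hull, and its completions are spanned by the correspondingly normalized $e_j$. Its restriction to $D_i$ is a direct sum of subbundles indexed by the exponents \cite[Lemma 3.8]{Gie}.

Fix such an extension $\ol E_0$. For $\alpha\in\Z_p$ write
\[\alpha=a_n(\alpha)+p^n\alpha^{(n)},\qquad 0\le a_n(\alpha)<p^n.\]
Let $\ol E_n$ be the extension of the shifted bundle $(E_{n+m})_m$ with exponents $\alpha^{(n)}$. Then $F^{n*}\ol E_n$ is the lattice with formal bases $x^{-a_n(\alpha_j)}e_j$.

\begin{Lemma}\label{bounded}
The bundles $\ol E_n$ form a bounded family.
\end{Lemma}

\begin{proof}
We have $\ol E_0\subset F^{n*}\ol E_n\subset\ol E_0(p^nD)$. So $\mu_{\max}(\ol E_n)$ is bounded above, and $c_1(\ol E_n)$ takes finitely many numerical values. We pass from $\ol E_0$ to $F^{n*}\ol E_n$ in $O(p^n)$ steps, each of which lowers one exponent along one $D_i$ by $1$. The cokernel of a step is a vector bundle on $D_i$. It is obtained from a summand of $\ol E_0|_{D_i}$ by twisting with a multiple of $D_i$ and allowing poles along the other components, all of order $O(p^n)$. Its degree is therefore $O(p^n)$.

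For $d\ge2$ it follows that
\[p^{2n}\,\mathrm{ch}_2(\ol E_n)H^{d-2}=\mathrm{ch}_2(F^{n*}\ol E_n)H^{d-2}=O(p^{2n}).\]
Reflexive sheaves with bounded $\mu_{\max}$, and with finitely many values of the first three coefficients of the Hilbert polynomial, form a bounded family \cite[Thm.~4.4]{LanS}.
\end{proof}

Let $Q_n$ be the summand of $\ol E_n|_{D_i}$ with exponent $\alpha^{(n)}$, and let $\rho$ be its rank. For a component $Z$ of an intersection $D_i\cap D_{i'}$, the summand $Q_0$ selects $\rho$ of the exponents along $D_{i'}$. Let $t_Z$ be their sum. Comparing $F^{n*}\det Q_n$ with $\det Q_0$ and letting $n$ tend to infinity gives
\begin{equation}\label{chern}
c_1(Q_0)+\rho\alpha\,D_i|_{D_i}+\sum_Zt_ZZ=0\quad\text{in }N^1(D_i)\otimes\Z_p,
\end{equation}
where $N^1$ denotes divisors modulo numerical equivalence.

\begin{Lemma}\label{nef}
Let $\lambda\colon\Q_p/\Q\to\R$ be $\Q$-linear. Let $\nu_i$ be the maximum of $\lambda$ on the exponents along $D_i$, and put $N=\sum\nu_iD_i$. Then each $N|_{D_i}$ is numerically equivalent to an effective $\R$-divisor.
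\end{Lemma}

\begin{proof}
Apply $\lambda$ to \eqref{chern} for an exponent with $\lambda(\alpha)=\nu_i$. This gives $N|_{D_i}\equiv\sum_Z(\nu_{i'}-\lambda(t_Z)/\rho)Z$, and the coefficients are non-negative.
\end{proof}

\subsection{Periodic points}

We shall use stacks $\mathcal{M}$ of vector bundles of fixed rank on a projective variety, endowed with an extra structure which is parametrized by a scheme of finite type. The quasi-compact open substacks of $\mathcal M$ are quotients of schemes of finite type by groups $\mathrm{GL}_e$. Pull-back by the absolute Frobenius, possibly followed by a modification, will define $k$-endomorphisms of $\mathcal M$ which factor through the relative Frobenius of $\mathcal M$.

The next statement extends the periodic point argument of \cite{EM} to several maps. The density argument is familiar from work on the dynamical Mordell--Lang problem \cite{BGT}.

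\begin{Proposition}\label{periodic}
Let $\Phi_a$ be finitely many endomorphisms of $\mathcal{M}$ factoring through the relative Frobenius. Let $x_n\in\mathcal M(k)$ be a bounded sequence with $x_n\cong\Phi_{a_n}(x_{n+1})$. Call $x\in\mathcal M(k)$ \emph{periodic} if $x\cong\Phi(x)$ for some non-empty composite $\Phi$ of the $\Phi_a$. A locally constructible subset $T$ of $\mathcal M$ which contains all periodic points contains $x_n$ for infinitely many $n$.
\end{Proposition}

\begin{proof}
Work in a quasi-compact open substack containing the $x_n$. Choose a closed subset $Z$ which is minimal with the property that $\{n:x_n\in Z\}$ has positive upper density, say $\delta$. Then $Z$ is irreducible. The elements of this set of integers whose successor is at distance at most $2/\delta$ still have positive upper density.

Hence there are $m\ge1$ and a composite $\Phi$ of length $m$ such that $x_n,x_{n+m}\in Z$ and $x_n\cong\Phi(x_{n+m})$ for a set of $n$ of positive upper density. By minimality, these $x_n$ are dense in $Z$, and so are these $x_{n+m}$. Thus $\Phi$ induces a dominant rational self-map of $Z$. If $T$ contains a dense open subset of $Z$, we are done by minimality. So it suffices to find a periodic point in any dense open $Z^\circ\subset Z$.

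We may write $Z^\circ=[U/\mathrm{GL}_e]$ with $U$ smooth and irreducible. Let $U'\subset U$ be the open set which $\Phi$ maps to $Z^\circ$. The scheme $U'\times_{\Phi,Z^\circ}U$ is irreducible and dominates both factors. Spread out these data over a smooth $\F_p$-algebra $A\subset k$. Choose a closed point of $\Spec A$, with residue field $\F_q$, at which geometric irreducibility and dominance persist.

Hrushovski's theorem \cite{Hru}, \cite[Thm.~0.1]{Var} says that an irreducible correspondence over $\ol\F_q$ which dominates both factors meets the graph of $\mathrm{Fr}_q^j$ for $j\gg0$. So there is $u\in U'(\ol\F_q)$ with $\Phi(u)\cong\mathrm{Fr}_q^j(u)$. Since $\Phi$ and $U'$ are defined over $\F_q$, all iterates stay in $Z^\circ$, and $\Phi^i(u)\cong u$ for some $i\ge1$.

Now $\Phi^i$ factors through the relative Frobenius, and $\mathrm{GL}_e$-torsors are locally trivial. After an \'etale extension of $A$, we can therefore lift $\Phi^i$ near $u$ to an $A$-morphism $\psi$ with values in $U$, such that $\psi(u)=u$ and $d\psi=0$. The fixed scheme of $\psi$ is \'etale over $A$ and non-empty. So it has a point above $A\subset k$, and this point is periodic.
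\end{proof}

\section{Special case I: Finite local monodromy}\label{sec:flm}

Let $(X',\ol X')$ be a Galois alteration of a smooth variety $X$, with group $G$. Let $v'$ be a divisorial valuation of $k(X')$. Its inertia group consists of the elements of $G$ which fix $v'$ and act trivially on its residue field. These elements fix pointwise the closure $c(v')$ of the centre of $v'$ on $\ol X'$. Let $J(v')$ be the inertia group if $v'$ lies over a prime divisor of $X$, and its Sylow $p$-subgroup otherwise.

We call a $G$-linearized vector bundle on $\ol X'$ \emph{tame over $X$} if every $J(v')$ acts trivially on its fibres along $c(v')$. This is a closed condition, preserved by $F^*$.

\begin{Lemma}\label{inertia}
Let $V$ be a $G$-linearized stratified bundle on $\ol X'$, and let $E$ be the stratified bundle which it defines on a dense open subset of $X$. Then $E$ extends to an object of $\Strat^{\rs}(X)$ if and only if all $V_n$ are tame over $X$.
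\end{Lemma}

\begin{proof}
Fix $v'$, and let $v$ be its restriction to $k(X)$. Put $R=\cO_{v'}$ and $J=J(v')$, and let $\mathfrak m$ be the maximal ideal of $R$.

Suppose that all $V_n$ are tame. As $V_n=F^{m*}V_{n+m}$, the module $V_n\otimes R$ has a basis $(e_j)$ fixed by $J$ modulo $\mathfrak m^{p^m}$. Choose $u\in R$ with $t=\sum_{h\in J}hu\ne0$. If $p^m>v'(t)$, the elements $t^{-1}\sum_hh(ue_j)$ form an invariant basis. Thus $V\otimes R$ descends to $R^J$, compatibly with Frobenius. Up to a purely inseparable extension, $R^J$ is tame over $\cO_v$, and it is unramified if $v$ is a prime divisor of $X$. So $E$ is regular singular at every $v$ and unramified along the divisors of $X$. It extends by Proposition \ref{facts}(b).

Conversely, let $E\in\Strat^{\rs}(X)$. If $v$ is a prime divisor of $X$, then $V\otimes R=E\otimes R$ by uniqueness of the stable lattice, so $J$ acts trivially modulo $\mathfrak m$. Otherwise, the exponents of $E$ at $v$ are rational, since they become integers over $R$. So $E$ is unramified over a tame extension $R_1$ of $R^J$. The same uniqueness argument over the compositum of $R$ and $R_1$ shows that the $p$-group $J$ acts trivially modulo $\mathfrak m$.
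\end{proof}

\begin{Lemma}\label{rigid}
Let $W$ be a stratified bundle on an integral projective $k$-scheme, and let $z$ be a closed point. For $n\gg0$, a global section of $W_n$ which vanishes at $z$ is zero.
\end{Lemma}

\begin{proof}
The image of such a section in $H^0(W_0)$ vanishes to order at least $p^n$ at $z$. The order of vanishing of non-zero elements of this finite dimensional space is bounded.
\end{proof}

\begin{Theorem}\label{thm:flm}
Every $E\in\Strat^{\rs}(Y)$ with finite local monodromy descends to a bundle with finite local monodromy.
\end{Theorem}

\begin{proof}
Choose a Galois alteration $(Y',\ol Y')$, with group $G$, on which $E$ extends to a linearized stratified bundle $V=(V_n)$. Let $Y^\circ\subset Y$ be a dense open subset over which the alteration is the composite of a $G$-torsor $Y'^\circ$ and a universal homeomorphism. Choose a subvariety of $Y'^\circ$ which is dominant and generically finite over $X$. Dominating its closure, we find a Galois alteration $(X',\ol X')$ of $X$, with group $\Gamma$, and a morphism $\sigma\colon\ol X'\to\ol Y'$ which is generically a morphism to $Y'^\circ$ over $X$. Define $X^\circ$ and $X'^\circ$ in the same way, and shrink $Y^\circ$ to $Y^\circ\cap f^{-1}(X^\circ)$.

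Up to a universal homeomorphism, $Y'^\circ\times_{X^\circ}X'^\circ$ is a $G\times\Gamma$-torsor over $Y^\circ$. Take the component which contains the graph of $\sigma$. Let $S\subset G\times\Gamma$ be its stabilizer, and let $Z$ be the normalization of its closure in $\ol Y'\times\ol X'$. We have surjections $a\colon Z\to\ol Y'$ and $b\colon Z\to\ol X'$. Fix a closed point $z\in Z$ above $Y^\circ$ with $a(z)=\sigma b(z)$.

Let $\Gamma_1$ be the image of $S$ in $\Gamma$. It is also the image of $\pi_1(Y^\circ)$. Let $\Gamma_2$ be the normal subgroup generated by the groups $J(v')$ of $\ol X'$. By purity, $\Gamma/\Gamma_2$ is a quotient of $\Pi_X^{\tame}$. Hence $\Gamma=\Gamma_1\Gamma_2$.

Let $\mathcal M$ be the stack of $G$-linearized bundles on $\ol Y'$ which are tame over $Y$ and have the rank of $E$. A \emph{descent datum} on $P\in\mathcal M(k)$ consists of
\begin{itemize}
\item a $\Gamma$-linearization $\theta$ of $\sigma^*P$ which is tame over $X$, and
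\item an $S$-equivariant isomorphism $\iota\colon b^*\sigma^*P\to a^*P$ which is the identity at $z$.
\end{itemize}
Descent data are parametrized by a scheme of finite type over $\mathcal M$, so their existence is a locally constructible condition. They can be pulled back by $F$.

\emph{Periodic objects admit descent data.} An isomorphism $P\cong F^{m*}P$ makes $P$ a linearized stratified bundle, whose monodromy is finite \cite[Prop.~4.1.1]{KatP}. By Lemma \ref{inertia} it defines an object of $\Strat^{\rs}(Y)$ with finite monodromy. By the hypothesis on $f$, this object is $f^*M$ for some $M\in\Strat^{\rs}(X)$. Generically $\sigma^*P$ is the pull-back of $M$. This provides horizontal maps $\theta$ and $\iota$ over dense open subsets, the second of which contains $z$. They extend by Proposition \ref{facts}(b) and the normality of $Z$. The linearization $\theta$ is tame by Lemma \ref{inertia}.

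The $V_n$ lie in $\mathcal M(k)$ by Lemma \ref{inertia}, and they are bounded by Lemma \ref{bounded}. By Proposition \ref{periodic}, infinitely many of them admit descent data. Pulling back by Frobenius, we see that all of them do.

\emph{For $n\gg0$ the descent datum on $V_n$ is unique.} Indeed, $\iota$ is unique by Lemma \ref{rigid}. It determines $\theta_h$ for $h\in\Gamma_1$. For $h\in J(v')$, the isomorphism $\theta_h\colon h^*\sigma^*V_n\to\sigma^*V_n$ is prescribed at a point of $c(v')$, so it is unique by the same lemma. These elements $h$ generate $\Gamma$.

The descent data are therefore compatible with Frobenius for large $n$. We obtain a $\Gamma$-linearization of the stratified bundle $\sigma^*V$. By Lemma \ref{inertia} it defines $M\in\Strat^{\rs}(X)$, with finite local monodromy. The isomorphism $\iota$ gives $f^*M\cong E$ on a dense open subset, hence on $Y$.
\end{proof}

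\begin{Corollary}\label{cor:small}
The functor $f^*\colon\Strat^{\rs}(X)\to\Strat^{\rs}(Y)$ is an equivalence in each of the following cases.
\begin{enumerate}
\item $Y$ is open in a normal projective variety $P$, and $P\setminus Y$ has codimension at least two.
\item There is a good pair $(Y,\ol Y)$ with $D$ smooth and $D_i|_{D_i}\not\equiv0$ for all $i$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We show that every $E\in\Strat^{\rs}(Y)$ has finite local monodromy. In case (b), this follows from \eqref{chern}.

In case (a), take a Galois alteration with a morphism $\ol Y'\to P$. If some exponent is irrational, Lemma \ref{nef} applied to $E\oplus E^\vee$ and a suitable $\lambda$ gives an effective divisor $N\ne0$ lying over $P\setminus Y$. Let $e\le d-2$ be the dimension of its image. Cut $\ol Y'$ by the pull-backs of $e$ general hyperplanes of $P$ and by $d-2-e$ general very ample divisors. On the resulting surface $N$ is non-zero and is contracted by a generically finite map, so its self-intersection is negative. By Lemma \ref{nef} this number is non-negative, a contradiction.
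\end{proof}

\section{Special case II: Stratified line bundles}\label{sec:line}

The following is proved in \cite[\S3]{KinE} under hypotheses on compactifications and on units. For a stratified line bundle $L$ on a smooth variety $X$, let $\Exp(L)$ be the function which sends a divisorial valuation of $k(X)$ to the exponent of $L$ there, taken in $\Q_p/\Q$.

\begin{Proposition}\label{line}
The functions $\Exp(L)$ on a smooth variety form a $\Q$-vector space. Every stratified line bundle on $Y$ descends.
\end{Proposition}

\begin{proof}
Fix a Galois alteration $(X',\ol X')$ of a smooth variety $X$, with group $G$. Let $R(X)$ be the space of $G$-invariant, numerically trivial $\Q$-divisors $B$ supported on the boundary such that $v'(B)=0$ whenever $v'$ lies over a prime divisor of $X$. We regard $B$ as the function $v\mapsto v'(B)/e(v'/v)$ on divisorial valuations of $k(X)$.

We claim that the functions $\Exp(L)$ are exactly the elements of $R(X)\otimes\Q_p/\Q$. If $L$ has exponents $\alpha_i$ on $\ol X'$, then $F^{n*}\ol L_n=\ol L_0(\sum a_n(\alpha_i)D_i)$. So $c_1(\ol L_0)+\sum\alpha_iD_i=0$ in $N^1(\ol X')\otimes\Z_p$, which gives one inclusion.

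For the other, let $B\in R(X)$ be integral and algebraically trivial, and let $\beta=\sum\beta_np^n\in\Z_p$. Starting from $\Lambda_0=\cO$, choose $\Lambda_n\in\Pic^0(\ol X')$ with $\Lambda_{n+1}^p\cong\Lambda_n(\beta_nB)$. On $X'$ this is a stratified line bundle with exponents $\beta B$. The product of its $G$-conjugates descends to a dense open subset of $X$. Its exponents along divisors of $X$ are killed by the ramification indices. So a power of it, independent of $\beta$, extends to $X$. As $\Q_p/\Q=\Z_p/\Z_{(p)}$ is divisible, the claim follows.

Similarly, for $\ell\ne p$, taking residues maps $H^1(X,\Q_\ell(1))$ onto $R(X)\otimes\Q_\ell$. Indeed, by the Gysin sequence the residue divisors of classes on $X'$ are the numerically trivial boundary divisors. Averaging over $G$ gives a class on a dense open subset of $X$. This class extends to $X$ when its residues along the divisors of $X$ vanish.

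A divisorial valuation of $k(Y)$ restricts to a multiple, possibly zero, of a divisorial valuation of $k(X)$. This defines a pull-back of functions, compatible with residues and with exponents. Since $f$ induces an isomorphism on $H^1(-,\Q_\ell(1))$, we get $f^*R(X)=R(Y)$. Thus for $L$ on $Y$ there is $M$ on $X$ with $\Exp(L)=\Exp(f^*M)$. Theorem \ref{thm:flm} applies to $L\otimes f^*M^{-1}$.
\end{proof}

\section{Special case III: Pull-backs from curves}\label{sec:curves}

\begin{Proposition}\label{curve}
Let $\phi\colon Y\to C_0$ be a dominant morphism to a smooth affine curve, and let $W\in\Strat^{\rs}(C_0)$. Then $\phi^*W$ descends.
\end{Proposition}

\begin{proof}
If $C_0$ is $\mathbb A^1$ or $\mathbb G_m$, then $W$ is a sum of line bundles \cite[Prop.~4.2]{Gie}, and Proposition \ref{line} applies. Otherwise pass to a tame covering of $C_0$ and use Lemma \ref{cover}. We may then assume that the compactification $C$ has genus at least two and that $C\setminus C_0$ has at least two points.

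Let $u_1,u_2\colon Z\to Y$ be dominant morphisms from a smooth variety with $fu_1=fu_2$. They induce the same map on $H^1(Y,\Q_\ell)$. So the morphism $\phi u_1-\phi u_2$ from $Z$ to the Jacobian of $C$ is zero on $H^1$, hence constant. No non-zero translation of the Jacobian preserves $C$. Therefore $\phi u_1=\phi u_2$.

It follows that the elements of $k(C)$ are purely inseparable over $k(X)$. After composing $\phi$ with a power of Frobenius, which is harmless by Proposition \ref{facts}(c), we have $\phi=\psi f$ for a rational map $\psi\colon X\dashrightarrow C$. It is a morphism because $C$ is not rational.

Let $c\in C\setminus C_0$, and choose $\chi\in H^1(C_0,\Q_\ell(1))$ with non-zero residue at $c$. The class $\phi^*\chi$ comes from $X$. The map $H^1(\psi^{-1}C_0,\Q_\ell(1))\to H^1(Y,\Q_\ell(1))$ is injective, because $f$ is dominant. So $\psi^*\chi$ extends to $X$, which forces $\psi^{-1}(c)=\emptyset$. Thus $\psi$ maps to $C_0$, and $\phi^*W=f^*\psi^*W$.
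\end{proof}

\section{Special case IV: Irrational exponents}\label{sec:irr}

Let $(Y,\ol Y)$ be a good pair, and let $E\in\Strat^{\rs}(Y)$ have rank $r$. Let $\Delta$ be the union of the $D_i$ along which the exponents are not all congruent modulo $\Q$. We assume that $\Delta\ne\emptyset$, and that the exponents are pairwise incongruent modulo $\Q$ along each component of $\Delta$.

At a closed point of $\Delta$, the $r$ formal lines spanned by the $e_j$ are canonical, since they are distinguished by their exponents along any component of $\Delta$ through the point. They form the sheets of a finite \'etale covering $\widetilde\Delta\to\Delta$ of degree $r$, which is trivial over each $D_i$.

A \emph{splitting of order $s$} of a vector bundle $V$ on $\ol Y$ is a decomposition of $V|_{s\Delta}$, given \'etale locally, into line bundles labelled by the sheets of $\widetilde\Delta$. Each $\ol E_n$ has a splitting of order one by exponents.

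In fact $\ol E_n$ has compatible splittings of all orders, which induce the formal lines. To see this, lift the splitting of $\ol E_{n+m}$ to a local basis $(v_j)$. Then the elements $x^{a_m(\alpha^{(n)}_j)}F^{m*}v_j$ form a basis of $\ol E_n$. A change of lift changes this basis by a matrix whose $(j,l)$ entry, for $j\ne l$, vanishes along $D_i\subset\Delta$ to order at least
\[p^m-|a_m(\alpha^{(n)}_{j,i})-a_m(\alpha^{(n)}_{l,i})|.\]
This tends to infinity with $m$, because $\alpha_{j,i}-\alpha_{l,i}\notin\Z$.

\begin{Proposition}\label{fibration}
Either $\Mon(E)^0$ is a torus, or there is a morphism from $\ol Y$ onto a smooth curve, with connected fibres, such that every connected component of $\Delta$ is the support of a fibre.
\end{Proposition}

\begin{proof}
We may assume that $d\ge2$. Put $(A,B)=A\cdot B\cdot H^{d-2}$. Apply Lemma \ref{nef} to $\cEnd\,E$ and a general $\lambda$. We get an effective divisor $N$ with support $\Delta$ and $(N,D_i)\ge0$. The hypotheses are preserved by good coverings, and $N$, $\Delta$ and $\widetilde\Delta$ are replaced by their pull-backs. Let $\Delta_c$ be the connected components of $\Delta$, and write $N=\sum N_c$ accordingly.

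\medskip\noindent\emph{Step 1: Two components.} Suppose that $\Delta$ is disconnected. The $N_c$ lie in the closed positive cone and are mutually orthogonal. By the Hodge index theorem they are numerically proportional and have square zero. Hence $(N_c,D_i)=0$ for $D_i\subset\Delta_c$. By Zariski's lemma, the intersection form on divisors supported in $\Delta_c$ is negative semidefinite with kernel $\R N_c$. In particular, $N_c$ is a real multiple of an effective integral divisor $P_c$.

\medskip\noindent\emph{Step 2: Three components.} Suppose that $\Delta$ has at least three components. After scaling, $M=\cO(P_1-P_2)$ is algebraically trivial. It is trivial on $\Delta_3$. If $M$ is torsion, multiples of $P_1$ and $P_2$ span a pencil without base points.

Otherwise the closure of $\Z M$ in $\Pic^0(\ol Y)$ contains a non-zero abelian variety $A$ which restricts trivially to each component of $\Delta_3$. The associated morphism $\ol Y\to A^\vee$ is non-constant and contracts $\Delta_3$. The pull-back of an ample class is orthogonal to $P_3$, hence proportional to it. So the image is a curve.

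In both cases the Stein factorization is a fibration over a curve whose fibre class is proportional to each $P_c$. So $\Delta_c$ lies in a fibre, and it is the whole fibre by Zariski's lemma.

The same conclusion holds if three components appear only on a good covering $g$. In that case, using the polarization $g^*H$, we still get $(N_c,D_i)=0$ for $D_i\subset\Delta_c$, so $P_c$ is defined. The divisor $g^*P_c$ is a positive rational combination of fibres. So it is semiample, and by taking norms so is $P_c$. As $(P_c,P_c)=0$, this divisor defines the required fibration.

\medskip\noindent\emph{Step 3: Periodic bundles.} From now on assume that $\Delta$ has at most two components on every good covering. We show that $E$ is a sum of line bundles on some good covering, which will finish the proof. Passing to one, we arrange two things. First, along each $D_i\not\subset\Delta$ all exponents are equal in $\Z_p/\Z$. Second, the number of connected components of $\widetilde\Delta$, which is at most $2r$, does not increase on any further good covering.

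Let $\mathcal M$ be the stack of rank $r$ bundles on $\ol Y$ with a splitting of order two. A \emph{digit} $a$ assigns an integer in $[0,p)$ to each irreducible component of $\widetilde\Delta$ and to each $D_i\not\subset\Delta$. Let $V$ have a splitting of order $s$, and lift it to a local basis $(v_j)$. Define $\Phi_a(V)\subset F^*V$ as the span of the elements
\[\textstyle\prod_ix_i^{a_{j,i}}\,F^*v_j .\]
Here $a_{j,i}$ is the value of $a$ on the $j$-th sheet over $D_i$, or on $D_i$ itself if $D_i\not\subset\Delta$. Away from $\Delta$ any basis may be used. Since $|a_{j,i}-a_{l,i}|\le p-1$, the bundle $\Phi_a(V)$ is well defined and has a splitting of order $p(s-1)+1$.

We obtain finitely many endomorphisms of $\mathcal M$, and $\ol E_n=\Phi_{a_n}(\ol E_{n+1})$ for suitable digits $a_n$. We claim that each periodic $V\in\mathcal M(k)$ has the following property.

\begin{itemize}
\item[(P)] There is a $k$-subalgebra $\mathcal F\cong\prod M_{r_b}(k)$ of $\End(V|_Y)$, with $\sum r_b=r$, contained in $H^0(\ol Y,(\cEnd\,V)(\Delta))$. For each $c$ it contains a complete system $\pi^c_1,\dots,\pi^c_r$ of orthogonal idempotents which are regular along $\Delta_c$ and induce the given splitting of $V|_{\Delta_c}$.
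\end{itemize}

Let $V\cong\Phi(V)$ with $\Phi$ of length $m$, and put $q=p^m$. Iteration gives compatible splittings of orders $q^t+1$ for all $t$. So $V$ has a $\Phi$-invariant splitting on the formal completion along $\Delta$. On $Y$ we have $V=\mathbb L\otimes_{\F_q}\cO_Y$ for an \'etale local system $\mathbb L$ \cite[Prop.~4.1.1]{KatP}.

The local system $\mathbb L$ is tame. Along $D_i\subset\Delta$ it is a sum of characters with values in $\F_q^\times$. Along the other $D_i$ its Frobenius matrix is a power of $x_i$ times an invertible matrix, so it becomes unramified on adjoining $x_i^{1/(q-1)}$.

Let $\ol Y_1$ be the normalization of $\ol Y$ in the Galois covering which trivializes $\mathbb L$, and let $\Delta'$ be the preimage of $\Delta$. In a basis of $\mathbb L$, the entries of the formal idempotents satisfy $u^q=u$. By normality they are regular, and so locally constant along $\Delta'$. Hence $\widetilde\Delta$ becomes trivial over $\Delta'$.

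Now $\ol Y_1$ is dominated by a good covering. By our second arrangement, $\widetilde\Delta\to\Delta$ is already trivial, and each $\Delta_c$ has connected preimage in $\ol Y_1$. The constant idempotents attached to the sheets over $\Delta_c$ are therefore Galois invariant. They are elements $\pi_j^c\in\End(\mathbb L)$.

In particular $\mathbb L$ is a sum of characters, and $\mathcal F=\End(\mathbb L)\otimes_{\F_q}k$ has the required form. Its elements are regular off $\Delta$, where $\cEnd\,V\cong F^{m*}\cEnd\,V$. Along $D_i\subset\Delta$, a non-zero entry $u$ of an element of $\End(\mathbb L)$, taken with respect to the formal splitting, satisfies $|q\ord u-\ord u|\le q-1$. So it has at most a simple pole. This proves (P).

\medskip\noindent\emph{Step 4: Horizontal idempotents.} Property (P) is locally constructible. By Lemma \ref{bounded} and Proposition \ref{periodic}, it holds for $\ol E_n$ for infinitely many $n$. For such $n$, use $F^{n*}$ to view $\mathcal F$ as a subalgebra of $\End(E_0)$. It is killed by the operators of order $<p^n$ without constant term. With respect to $\ol E_0$, its elements are regular off $\Delta$. By the description of the splittings before the proposition, the $\pi^c_j$ are regular along $\Delta_c$ and induce the splitting $\ol E_0|_{\Delta_c}=\bigoplus_jL^c_j$.

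We claim that $\mathcal F$ contains a complete system of $r$ orthogonal idempotents whose poles are bounded independently of $n$. If $\Delta$ is connected, the $\pi^1_j$ will do. Suppose that there are two components, and fix one of them, $\Delta_c$. For $\pi_j^c$ and $\pi^c_l$ in the same simple factor, choose a generator $\epsilon_{jl}$ of $\pi^c_j\mathcal F\pi^c_l$.

Near $\Delta_c$, the element $\epsilon_{jl}$ is a rational map between two line bundles which are summands of $\ol E_0$. It is invertible off $\Delta_c$, since $\epsilon_{jl}\epsilon_{lj}\in k^\times\pi^c_j$. Let $B_{jl}$ be its divisor there. Then $B_{jl}+B_{lh}=B_{jh}$, and
\[(B_{jl},D_i)=\deg\,(L_j^c\otimes(L^c_l)^{-1})|_{D_i}\qquad\text{for }D_i\subset\Delta_c.\]
The right side does not depend on $n$.

Define $t_{jl}\in\R$ by requiring that $B_{jl}-t_{jl}N_c$ have coefficient zero along one fixed component of $\Delta_c$. By Step 1, the divisor $B_{jl}-t_{jl}N_c$ does not depend on $n$. Moreover $t_{jl}+t_{lh}=t_{jh}$. So the $\epsilon_{jl}$ with $t_{jl}\ge0$ span a parabolic subalgebra $\mathcal P_c\subset\mathcal F$, and its elements have poles of bounded order along $\Delta_c$. Any two flags in a vector space have a common adapted basis. Hence $\mathcal P_1\cap\mathcal P_2$ contains a complete system of $r$ orthogonal idempotents. This proves the claim.

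For some fixed $s$, these idempotents lie in the finite dimensional space $H^0(\ol Y,(\cEnd\,\ol E_0)(s\Delta))$. Its subspaces killed by the operators of order $<p^n$ without constant term form a decreasing chain, which becomes stationary. So for large $n$ the idempotents are horizontal, and $E$ is a sum of line bundles.
\end{proof}

We return to an arbitrary smooth variety $Y$.

\begin{Theorem}\label{thm:factor}
Let $E\in\Strat^{\rs}(Y)$ be unmixed, and suppose that $\cEnd\,E$ does not have finite local monodromy. After replacing $Y$ by a finite tame covering, either $E$ is a sum of line bundles, or $E\cong\bigoplus L_j\otimes\phi^*W_j$ for stratified line bundles $L_j$, a dominant morphism $\phi\colon Y\to C_0$ to a smooth affine curve, and $W_j\in\Strat^{\rs}(C_0)$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{fibration} on a Galois alteration $(Y',\ol Y')$, with group $G$, as in Definition \ref{def}. The alteration does not change $\Mon(E)^0$. If this group is a torus, pass to the tame covering on which the monodromy is connected, and we are done. Otherwise we have a fibration $\ol Y'\to C'$, which is $G$-equivariant because $\Delta$ is $G$-stable. Put $C=C'/G$. Let $\infty\in C$ be the image of a component of $\Delta$, and let $t$ be a parameter at $\infty$. The whole fibre over $\infty$ is contained in $\Delta$.

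\medskip\noindent\emph{Step 1: Idempotents on the generic fibre.} Let $m_i$ be the order of $t$ along a component $D_i$ of this fibre. To a sheet of $\widetilde\Delta$ over $D_i$ attach the element
\[\beta=(\alpha-\bar\alpha)/m_i\in\Q_p/\Q,\]
where $\alpha$ is its exponent and $\bar\alpha$ is the mean of the exponents along $D_i$.

Subtract from \eqref{chern} its mean over the sheets, and compare with the relation $\sum_{i'}m_{i'}D_{i'}|_{D_i}\equiv0$. This shows that, for each $\lambda$, the value of $\lambda(\beta)$ on a sheet is a mean, with positive weights, of its values on the adjacent sheets. By the maximum principle, $\beta$ is locally constant. It also separates the sheets.

So the formal splitting along the fibre is given by $r$ horizontal idempotents $\pi_\beta$, and each of them is $G$-invariant. By the theorem on formal functions they are defined on $\ol Y'\times_C\Spec k[[t]]$.

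\medskip\noindent\emph{Step 2: An algebra on the curve.} The field $k(C)$ is algebraically closed in $k(Y')^G$. Since it has transcendence degree one over a perfect field, the extension is separable. Choose a smooth dense open subset $U$ of the free part of $Y'/G$ which is smooth over $C$. Its generic fibre $U_\eta$ is geometrically connected.

Let $B$ be the $k(C)$-algebra of endomorphisms of $E|_{U_\eta}$ which commute with $\mathscr D_{U/C}$. Its formation commutes with extension of the field $k(C)$. Over $k((t))$, the $\pi_\beta$ split $E|_{U_\eta}$ into objects of rank one. Hence
\[B\otimes k((t))\cong\prod_jM_{r_j}(k((t))),\qquad\sum_jr_j=r.\]

Extend $t$ to generic coordinates on $U$. The operators $\partial_t^{(m)}$ commute with the divided derivatives in the remaining coordinates, so they preserve $B$. The map $B\otimes\cO_{U_\eta}\to\cEnd\,E$ is injective and horizontal, so its image extends to a stratified subalgebra on $U$. Restricting to a curve in $U$ which is \'etale over $C$, we see that $B$ is the generic fibre of a stratified algebra $\mathcal A$ on a dense open subset of $C$. Over $k((t))$, this algebra is the sum of the non-zero pieces $\pi_\beta\mathcal A\pi_{\beta'}$. These have rank one, and exponent $\beta-\beta'$ modulo $\Q$.

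As $U$ is generically purely inseparable over $Y$, composing with a power of Frobenius gives a rational map $\phi\colon Y\dashrightarrow C$, and generically $\phi^*\mathcal A\subset\cEnd\,E$. Pass to the tame covering of $Y$ on which $\Mon(E)$ is connected. There the centre of $\phi^*\mathcal A$ splits. So $\phi$ factors through the covering of $C$ which splits the centre of $\mathcal A$, and we replace $C$ by it. We now have
\[E=\bigoplus E_j,\qquad\mathcal A=\prod\mathcal A_j,\qquad\cEnd\,E_j=\phi^*\mathcal A_j\ \text{ generically}.\]
If all $r_j=1$ we are done. Otherwise there is a point $\infty\in C$ at which $\mathcal A$ is regular singular and has an irrational exponent.

\medskip\noindent\emph{Step 3: The remaining ramification.} For $c\in C$, let $K_c$ be the completed local field, and let $G_c$ be the monodromy group of $\mathcal A$ over $K_c$. Over such a field the regular singular objects are the sums of objects of rank one \cite{Gie,MvdP}. Their monodromy groups are diagonalizable, with component group of order prime to $p$.

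Consider a smooth curve $T\to Y$ which dominates $C$ and meets the open set on which the identifications of Step 2 hold. Take a place of $T$ above $c$, with local field $K$. Then $\mathcal A$ is regular singular over $K$, and it is trivial over $K$ if the place is a point of $T$. This has three consequences.
\begin{itemize}
\item $G_c^0$ is a torus. Let $K'_c/K_c$ be the Galois extension with group $G_c/G_c^0$. Then $\mathcal A$ is regular singular over $K_c'$, and trivial over $K'_c$ if $G_c$ is finite.
\item The extension $K'_cK/K$ is tame, and it is trivial if the place is a point of $T$.
\item If $G_c$ is infinite, the closure of the graph of $\phi$ does not meet $Y\times\{c\}$. Since this applies to $c=\infty$, the map $\phi$ is a morphism.
\end{itemize}

Let $c\ne\infty$ be one of the finitely many points with $K'_c\ne K_c$, and write the Galois group as $P\rtimes\Z/m$ with $P$ a $p$-group and $m$ prime to $p$. Take a cyclic covering of $C$ of degree $m$ which is totally ramified at $c$ and $\infty$ and \'etale elsewhere. On it take a $P$-covering which is \'etale away from the point above $c$ and induces $K'_c$ there. This exists because local $p$-coverings extend to a projective curve without further branch points \cite{Har}, \cite[\S2.1]{KatL}.

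The Galois closure $C_1\to C$ of the compositum of these coverings induces $K'_c$ at every $c\ne\infty$, and it is tame at $\infty$. By the second and third consequences, its normalized pull-back to $Y$ is \'etale and tame along all curves meeting a suitable dense open subset. It is therefore \'etale and tame \cite[Prop.~4.1, Thm.~4.4]{KS}.

Replace $Y$ by a component of this covering, and $C$ by $C_1$. Let $C_0\subset C$ be the affine curve on which the local monodromy of $\mathcal A$ is finite. Then $\mathcal A$ extends to an object of $\Strat^{\rs}(C_0)$, and $\phi$ maps $Y$ to $C_0$.

\medskip\noindent\emph{Step 4: Splitting the algebra.} The horizontal map $\mathcal A_j\otimes\mathcal A_j^{\mathrm{op}}\to\cEnd\,\mathcal A_j$ is an isomorphism generically, hence everywhere. By Tsen's theorem, $\mathcal A_{j,n}=\cEnd\,W_{j,n}$ for vector bundles $W_{j,n}$ on $C_0$. The bundles $F^*W_{j,n+1}$ and $W_{j,n}$ differ by a line bundle. As $\Pic(C_0)$ is divisible, we may twist inductively to obtain a stratified bundle $W_j$ with $\cEnd\,W_j=\mathcal A_j$.

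Each local monodromy group of $W_j$ is an extension of a diagonalizable group by scalars. So it becomes a torus after a tame extension, and $W_j$ is regular singular. Finally, $E_j\cong L_j\otimes\phi^*W_j$ with $L_j=\mathcal Hom_{\phi^*\mathcal A_j}(\phi^*W_j,E_j)$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $f\colon Y\to X$ be a dominant morphism of smooth varieties inducing an isomorphism of tame fundamental groups. Then $f^*\colon\Strat^{\rs}(X)\to\Strat^{\rs}(Y)$ is fully faithful, its essential image is closed under subquotients, and every unmixed bundle descends.
\end{Theorem}

\begin{proof}
The first two assertions are Lemma \ref{surj}. Let $E$ be unmixed of rank $r$.

Suppose first that $\cEnd\,E$ has finite local monodromy. By Proposition \ref{line} there is a line bundle $L$ with $r\Exp(L)=\Exp(\det E)$, and $L$ descends. The bundle $E\otimes L^{-1}$ has finite local monodromy, so it descends by Theorem \ref{thm:flm}.

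Otherwise, Theorem \ref{thm:factor} and Propositions \ref{line} and \ref{curve} show that $E$ descends on a finite tame covering. We conclude by Lemma \ref{cover}.
\end{proof}

\end{document}
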